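\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathbf i}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Matrix elements of vertex operators of the deformed W-algebra and a complete system of difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find a closed system of $N$ scalar difference equations of order $n$ for the highest weight matrix elements of $N$ vertex operators of the deformed $W_n$-algebra. The operators may be of type I or II, vector or dual. For every highest weight the system has exactly $n^N$ independent solutions, and all of them are limits of linear combinations of matrix elements. We also remove the genericity assumption from Kazarnovski-Krol's theorem on Macdonald's equations, and determine exactly when his $n!$ matrix elements form a basis.
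\end{abstract}

\section{Introduction}

Let $q,t$ be nonzero complex numbers, $|q|<1$, and put $p=q/t$. Let $z=(z_1,\dots,z_N)$, $\zeta_a=z_a/z_{a+1}$, and let $T_a$ be the shift $z_a\mapsto qz_a$. The operators
\[
D_r=t^{r(r-1)/2}\sum_{|K|=r}\ \prod_{a\in K,\,c\notin K}\frac{tz_a-z_c}{z_a-z_c}\ \prod_{a\in K}T_a
\]
commute \cite[Ch.~VI]{Ma}. Macdonald's system with spectral parameter $s=(s_1,\dots,s_N)$ is
\begin{equation}\label{Mac}
D_rf=e_r(s)f,\qquad r=1,\dots,N,
\end{equation}
where $e_r$ is the elementary symmetric polynomial. A solution $z^\eta(1+\cdots)$, with a power series in $\zeta$ in the parentheses, is called a Harish Chandra solution.

The deformed $W_n$-algebra, $n\ge2$, has Fock modules with highest weights $u\in(\mathbb C^*)^n$ and vertex operators $\Phi_1,\dots,\Phi_n$. Kazarnovski-Krol \cite{K} considered the matrix elements of $\Phi_{i_N}(z_N)\cdots\Phi_{i_1}(z_1)$ for $N=n$ and $(i_1,\dots,i_n)$ a permutation. He proved that for $0<q<t<1$ and generic $u$ they are the $n!$ Harish Chandra solutions with eigenvalues $e_r(u)$. Other products are not characterized by (\ref{Mac}). That system has $N!$ solutions, while only $N!/m_1!\cdots m_n!$ products contain each $\Phi_i$ exactly $m_i$ times. We supply the missing equations. We also admit dual operators and operators of type II, and we treat all $u$.

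Split $\{1,\dots,N\}=S\sqcup S^*$; the operators with indices in $S^*$ will be the dual ones. Give each index a type:
\[
(q_a,t_a)=(q,t)\ \ \text{(type I)},\qquad (q_a,t_a)=(t^{-1},q^{-1})\ \ \text{(type II)}.
\]
In both cases $q_a/t_a=p$. If type II occurs we assume $|t|\ne1$; otherwise $t$ is arbitrary. From now on $T_a$ is the shift $z_a\mapsto q_az_a$. We speak of the \emph{basic case} if $S^*=\emptyset$ and all indices are of type I.

For any subfamily of the variables put $v_a=z_a/t_a$ and, with all indices in that subfamily,
\begin{equation}\label{Lax}
\begin{aligned}
A_a&=(t_a-1)\prod_{c\ne a}\frac{t_cz_a-z_c}{z_a-z_c},&
L_{ac}&=\frac{v_a}{z_c-v_a}\,A_cT_c,\\
A^*_a&=(1-t_a^{-1})\prod_{c\ne a}\frac{v_a-z_c}{t_cv_a-z_c},\qquad&
L^*_{ac}&=\frac{z_a}{z_a-v_c}\,A^*_cT_c^{-1}.
\end{aligned}
\end{equation}
In the diagonal entries $t_a-1$ cancels, so $t=1$ is allowed. Let $\one$ be the column $(1,\dots,1)^T$.

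\begin{definition}
Form $A,L$ from the variables indexed by $S$, and $A^*,L^*$ from those indexed by $S^*$. Put
\[
P(X)=\prod_{j=1}^n(X-u_j),\qquad
B_{ab}=\sum_{j=1}^n\Big(\prod_{l<j}(L-u_l)\,\one\Big)_a\Big(\prod_{l>j}(L^*-u_l)\,\one\Big)_b .
\]
The $W$-system with highest weight $u$ consists of the following $N$ equations for one function $f$:
\begin{equation}\label{W}
\begin{aligned}
(P(L)\one)_a\,f&=\sum_{b\in S^*}\frac{v_a}{v_b-v_a}\,A_b^*T_b^{-1}B_{ab}\,f,&&a\in S,\\
(P(L^*)\one)_b\,f&=\sum_{a\in S}\frac{z_b}{z_b-z_a}\,A_aT_aB_{ab}\,f,&&b\in S^*.
\end{aligned}
\end{equation}
For $S^*=\emptyset$ it is simply $(L-u_1)\cdots(L-u_n)\one f=0$.
\end{definition}

By a \emph{zone} we mean a domain $0<|\zeta_1|,\dots,|\zeta_{N-1}|<\delta$. Let $\cM$ be the field of meromorphic functions of $\log z_1,\dots,\log z_N$ defined in some zone, and let $\cC$ be the subfield fixed by all $T_a$. Solutions are taken in $\cM$ and dimensions over $\cC$. We call $u$ \emph{generic} if $u_i/u_j\notin q^{\ZZ}t^{\ZZ}$ for $i\ne j$. Our results are as follows.

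\medskip\noindent{\bf Theorem.} {\it
1. For generic $u$ the $n^N$ normalized matrix elements form a basis of solutions of (\ref{W}).

2. For every $u$ the solution space of (\ref{W}) has dimension $n^N$, and every solution is a limit of linear combinations of matrix elements. Every linear difference equation with rational coefficients that holds on this space is a consequence of (\ref{W}).

3. The same holds for Macdonald's system with $N=n$, $s=u$, the dimension being $n!$. For $0<q<t<1$ the $n!$ matrix elements of \cite{K} are themselves a basis if and only if $u_i/u_j\notin q^{\ZZ}$ and $tu_i/u_j\notin q^{\ZZ_{>0}}$ for all $i\ne j$.}

\medskip\noindent The precise statements are Theorems \ref{th1}, \ref{th2} and \ref{th3}.

\begin{remark}\rm
Harish Chandra series for generic spectral parameter were studied in \cite{LS,MS,NS}. Koroteev and Zeitlin \cite{KZ} proved that the integrals with repeated $\Phi_i$ satisfy (\ref{Mac}). Zenkevich \cite{Z} obtained such integrals, with several kinds of operators, as eigenfunctions or kernel functions of the deformed Macdonald operators of \cite{SV}; for the conformal limit see \cite{EPSS}. So we claim no novelty for the eigenvalue equations, which come out of our proof as a by-product. Aganagic, Frenkel and Okounkov \cite{AFO} related deformed conformal blocks to the vector-valued quantum Knizhnik--Zamolodchikov equations. Determinants of solutions of equations of that kind are computed, for example, in \cite{TV}. To our knowledge the scalar system (\ref{W}), its completeness for all $u$, and the criterion in part 3 are new. We do not treat the fused operators with weights $\omega_2,\dots,\omega_{n-2}$.
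\end{remark}

\begin{remark}\rm
In the basic case $L$ is the Lax matrix of Nazarov and Sklyanin \cite{NSk}, in the variables $1/z_a$, and the series $H(X)$ of Section \ref{s4} is also theirs. They show that $L$ represents a Cherednik operator $C_1$. Thus in this case (\ref{W}) expresses the cyclotomic relation $P(C_1)=0$. The idea of moving an operator through the screening integrals one level at a time comes from \cite{AOS,K}. We apply it to the whole matrix $L$.
\end{remark}

We first write out the smallest examples.

\section{$A_1$-case}

Let $n=N=2$, with both indices of type I. Put $x=z_1/z_2$, $t=q^k$, $u_i=q^{\lambda_i}$.

\subsection{}
For $S=\{1,2\}$ we have
\[
L=\frac1{1-x}\begin{pmatrix}(1-tx)T_1&(t-1)xT_2\\(1-t)T_1&(t-x)T_2\end{pmatrix},\qquad
L\one=\one D_1-t\binom{T_2}{T_1}.
\]
Hence $L^2\one=L\one D_1-\one D_2$, and the $W$-system reads
\[
L\one\,(D_1-u_1-u_2)f=\one\,(D_2-u_1u_2)f .
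\]
The four matrix elements are
\[
\varphi_{ii}=(z_1z_2)^{\lambda_i},\qquad
\varphi_{ij}=z_1^{\lambda_i}z_2^{\lambda_j-k}\sum_{m\ge0}\frac{(t;q)_m(tu_i/u_j;q)_m}{(q;q)_m(qu_i/u_j;q)_m}(px)^m\quad(i\ne j).
\]
The functions $\varphi_{12},\varphi_{21}$ are those of \cite{K}, and they make both sides of the system vanish. The functions $\varphi_{ii}$ satisfy $(L-u_i)\one\varphi_{ii}=0$. At $\lambda_1=\lambda_2$ the four functions coincide in pairs, and the two difference quotients tend to solutions with logarithms.

\subsection{}
For $S=\{1\}$, $S^*=\{2\}$ we have $L=T_1$ and $L^*=T_2^{-1}$. On functions $f=z_1^{\lambda_i}z_2^{-\lambda_i-k}F(x)$ both equations (\ref{W}) reduce to the $q$-hypergeometric equation $P(T_1)f=xP(tT_1)f$.

\section{Vertex operators of the deformed W-algebra}

We use the free fields of \cite{AKOS,FF} and the vertex operators of \cite{AJMP}, in a normalization that makes sense for all $t$.

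\subsection{Bosons.}
Let $\beta^j_m$ ($0\le j\le n$, $m\ne0$) be oscillators whose nonzero commutators are, for $m>0$,
\[
[\beta^j_m,\beta^l_{-m}]=\frac1m\,\frac{1-t^m}{1-q^m}\big(\delta_{l,j-1}-(1+p^m)\delta_{l,j}+p^m\delta_{l,j+1}\big),
\qquad\{j,l\}\not\subset\{0,n\}.
\]
Put $V_j(y)=\,:\!\exp\sum_{m\ne0}\beta^j_my^{-m}\!:$. In the notation of \cite{K}, the fields $V_0$, $V_j$ $(0<j<n)$ and $V_n$ are the oscillator parts of $U_{\omega_1}(y)$, $U_{-\alpha_j}(p^{j/2}y)$ and $U_{\omega_{n-1}}(p^{n/2}y)$. We have dropped the contractions among $V_0$ and $V_n$. This divides all matrix elements by one common function, which in \cite{K} is $\prod g_1(z_a/z_b)$.

Let $\mathcal F_u$ be a copy of the Fock space, with vacuum $|u\rangle$. Fix logarithms of $q,t,u_j$ and extend them additively to monomials. For such a monomial $\gamma$ and a variable $z_a$ of either type, write $z_a^{[\gamma]}=z_a^{\log\gamma/\log q_a}$. Then $T_az_a^{[\gamma]}=\gamma z_a^{[\gamma]}$.

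\subsection{Vertex operators.}
Define a linear functional on Laurent polynomials in $w$ by
\begin{equation}\label{mom}
\langle w^r\rangle_\xi=\frac{(t\xi;q)_r}{(q\xi;q)_r},\qquad r\in\ZZ,
\end{equation}
where $(x;q)_0=1$ and $(x;q)_{r+1}=(1-xq^r)(x;q)_r$. For generic $u$, the operators of type I on $\mathcal F_u$ are
\begin{align*}
\Phi_i(z)&=z^{[u_i]}\,\big\langle:\!V_0(y_0)\cdots V_{i-1}(y_{i-1})\!:\big\rangle,&y_0&=z,\\
\Phi^*_i(z)&=z^{[1/u_i]}\,\big\langle:\!V_i(y_i)\cdots V_n(y_n)\!:\big\rangle,&y_n&=z.
\end{align*}
The brackets mean that (\ref{mom}) is applied to each ratio $w_j=y_j/y_{j-1}$, with $\xi=u_i/u_j$ for $\Phi_i$ and $\xi=u_i/(tu_j)$ for $\Phi_i^*$. The operator $\Phi_i$ changes $u_i$ to $tu_i$, the operator $\Phi_i^*$ changes it to $u_i/t$, and both keep the other $u_j$. Up to normalization, the two families are exchanged by the reflection of the Dynkin diagram. The operators of type II are obtained from these by the symmetry
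\[
(q,t)\mapsto(t^{-1},q^{-1}),\qquad \beta^j_m\mapsto\frac{1-q^{-m}}{1-t^m}\,\beta^j_m .
\]

If $|p|<1$, then (\ref{mom}) is the integral over a circle against $\rho_\xi(w)\,dw/2\pi iw$, where
\begin{equation}\label{rho}
\rho_\xi(w)=\sum_{r\in\ZZ}\langle w^r\rangle_\xi\,w^{-r}
=\frac{(q;q)_\infty(p;q)_\infty}{\nu(\xi)}\cdot
\frac{(t\xi/w;q)_\infty(pw/\xi;q)_\infty}{(1/w;q)_\infty(pw;q)_\infty},\qquad1<|w|<|p|^{-1},
\end{equation}
and $\nu(\xi)=(q\xi;q)_\infty(p/\xi;q)_\infty$. This is Ramanujan's ${}_1\psi_1$ sum \cite[(5.2.1)]{GR}.

To compare with \cite{K}, let $0<q<t=q^k<1$ and $u_j=q^{\lambda_j}$. In the operator $\Phi_{h_i}$ of that paper, the contraction $(qw_j;q)_\infty/(pw_j;q)_\infty$ of two neighbouring fields is multiplied by a ratio of theta functions. The product is a nonzero constant times $w_j^{\lambda_j-\lambda_i-k}$ times the last fraction in (\ref{rho}). The zero modes cancel the power of $w_j$. Hence
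\begin{equation}\label{comp}
\Phi_{h_i}(z)=\prod_{j<i}\nu(u_i/u_j)\cdot\Phi_i(z),
\end{equation}
up to a nonzero constant and a power of $z$ that does not depend on $i$.

\subsection{Matrix elements.}
Fix a word $\ii=(i_1,\dots,i_N)\in\{1,\dots,n\}^N$. Let $\Phi^{(a)}$ be $\Phi_{i_a}$ for $a\in S$ and $\Phi^*_{i_a}$ for $a\in S^*$, taken with the type of $a$. Let $\theta_a$ be the product of the $t_c$ over all $c<a$ in the same set, $S$ or $S^*$, as $a$. The normalized matrix element is
\[
\varphi_\ii(z;u)=\prod_az_a^{[1/\theta_a]}\ \langle u'|\,\Phi^{(N)}(z_N)\cdots\Phi^{(1)}(z_1)\,|u\rangle .
\]
Here $u'$ is the final highest weight. Let $u^{(a)}$ be the highest weight on which $\Phi^{(a)}$ acts, and put $s_a=u^{(a)}_{i_a}$.

The operator $\Phi^{(a)}$ contains a field $V_j(y_{j,a})$ exactly when $a$ belongs to
\[
S_j=\{a\in S:i_a>j\}\cup\{a\in S^*:i_a\le j\}.
\]
We call $(y_{j,a})_{a\in S_j}$ the variables of level $j$. Note that $S_0=S$ and $S_n=S^*$. Wick's rule gives
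\begin{equation}\label{wick}
\varphi_\ii=z^{\eta(\ii)}\Big\langle\prod_{j=1}^n\Pi^0_j\prod_{j=1}^{n-1}\Delta^0_j\Big\rangle,\qquad
z^{\eta(\ii)}=\prod_{a\in S}z_a^{[s_a/\theta_a]}\prod_{b\in S^*}z_b^{[1/(s_b\theta_b)]},
\end{equation}
where
\begin{gather*}
\Pi^0_j=\prod_{a<b}\pi_{ab}\Big(\frac{y_{j-1,a}}{y_{j,b}}\Big)\pi_{ab}\Big(\frac{p\,y_{j,a}}{y_{j-1,b}}\Big),\qquad
\Delta^0_j=\prod_{a<b}\pi_{ab}\Big(\frac{y_{j,a}}{y_{j,b}}\Big)^{-1}\pi_{ab}\Big(\frac{p\,y_{j,a}}{y_{j,b}}\Big)^{-1},\\
\pi_{ab}(x)=\exp\sum_{m>0}\frac{1-t_b^m}{1-q_a^m}\,\frac{x^m}m .
\end{gather*}
A factor $\pi_{ab}$ is omitted if one of its variables does not exist. The product in (\ref{wick}) is a power series in $\zeta$ whose coefficients are Laurent polynomials in the ratios $w_{j,a}=y_{j,a}/y_{j-1,a}$. So $z^{-\eta(\ii)}\varphi_\ii$ is a power series in $\zeta$ with constant term $1$ and with coefficients rational in $q,t,u$.

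\section{Matrix elements satisfy the $W$-system}\label{s4}

Introduce the rows $\ell=(A_aT_a)_{a\in S}$ and $\ell^*=(A^*_bT_b^{-1})_{b\in S^*}$, and the series in $X^{-1}$
\[
H(X)=1-\ell(X-L)^{-1}\one,\qquad H^*(X)=1+\ell^*(X-L^*)^{-1}\one .
\]

\begin{theorem}[Equations for matrix elements]\label{th1}
Let $u$ be generic and let $\ii$ be any word.

1. The series $\varphi_\ii$ converges in a zone. In the basic case with $0<q<t<1$ it converges for $0<|z_1|<\dots<|z_N|$.

2. It satisfies the $W$-system (\ref{W}), and also
\begin{equation}\label{H}
H(X)H^*(X)\,\varphi_\ii=\prod_{j=1}^n\frac{X-u'_j}{X-u_j}\ \varphi_\ii .
\end{equation}

3. In the basic case it is a Harish Chandra solution of (\ref{Mac}) with $s_a=u_{i_a}t^{\#\{c<a\,:\,i_c=i_a\}}$.
\end{theorem}

\begin{remark}\rm
For a permutation $\ii$, parts 1 and 3 together with (\ref{comp}) give the theorem of \cite{K}. The second form of that theorem comes from the first by $t\mapsto q/t$ and a gauge transformation.
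\end{remark}

\noindent{\bf Proof of Theorem \ref{th1}.} Since $|q_a|\ne1$, the ratio of two successive moments (\ref{mom}) has a finite nonzero limit as $r\to\pm\infty$, unless the moments terminate. Hence $|\langle w^r\rangle|\le C^{1+|r|}$ for some $C>1$. The product in (\ref{wick}) is holomorphic and bounded for $(2C)^{-1}\le|w_{j,a}|\le2C$ and small $\zeta$. Cauchy's estimates give convergence.

In the basic case with $0<q<t<1$, integrate against (\ref{rho}) over $|w_{j,a}|=p^{-1/2}$. The factors of $\Pi^0_j$ are $(tx;q)_\infty/(x;q)_\infty$ with $|x|=p^{1/2}|z_a/z_b|$. Those of $\Delta_j^0$ are $(1-x)(px;q)_\infty/(tx;q)_\infty$ with $|x|=|z_a/z_b|$. All are holomorphic when every $|\zeta_a|<1$. This proves part 1.

After division by $z^{\eta(\ii)}$, each coefficient of the equations in part 2 is a rational identity in $q,t,u$. So until the end of Section \ref{s43} we may assume
\[
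|q|<1<|t|,\qquad\text{so that}\quad|q_a|<1<|t_a|\quad\text{for both types}.
\]
We write $\varphi_\ii$ as the kernel of a product of $n$ integral operators, one for each level. Then we move $L$ through each of them.

\subsection{The kernel of one level.}
Put $\theta_{j,a}=\prod_{c\in S_j,\,c<a}t_c$. Put $\gamma_a=s_a$ for $a\in S$ and $\gamma_a=s_a/t_a$ for $a\in S^*$. The rule for changing highest weights gives
\begin{equation}\label{ua}
u_j^{(a)}=u_j\,\theta_{j-1,a}/\theta_{j,a}.
\end{equation}
Define
\begin{gather*}
\chi_j=\prod_{a\in S_j}y_{j,a}^{[\gamma_a/\theta_{j,a}]},\qquad
d_j=\prod_{a\in S_j}y_{j,a}^{[t_a\theta_{j,a}^2]},\qquad\Delta_j=d_j\Delta_j^0,\\
\Pi_j=\frac{\chi_{j-1}}{\chi_jd_j}\ \Pi_j^0\prod_{a\in S_{j-1}\cap S_j}\rho_{\gamma_a/u_j^{(a)}}(w_{j,a}),
\end{gather*}
where each $\rho$ is formed with $(q_a,t_a)$.

Fix $j$, $1\le j\le n$. In this subsection and the next, $z$ denotes the variables of level $j-1$ and $y$ those of level $j$. Each of the two families has its own $A,A^*,L,\ell$. Put
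\[
Y_z(w)=\prod_a\frac{t_aw-z_a}{w-z_a},
\]
and define $Y_y$ in the same way. Then
\begin{equation}\label{res}
A_a(z)=\operatorname*{Res}_{w=z_a}Y_z\frac{dw}w,\qquad
A_b^*(y)=-\operatorname*{Res}_{w=y_b/t_b}\frac1{Y_y}\frac{dw}w,\qquad
u_j\frac{Y_z(\infty)}{Y_y(\infty)}=u_j'.
\end{equation}

\begin{proposition}\label{p1}
If $1<|y_c/z_c|<|t_c|$ for all $c\in S_{j-1}\cap S_j$, then
\[
T_{y_b}^{-1}(A_b\Delta_j)=A^*_b\Delta_j,\qquad
T_{z_a}\Pi_j=\frac{u_j}{Y_y(z_a)}\,\Pi_j,\qquad
T_{y_b}^{-1}\Pi_j=u_jY_z(y_b/t_b)\,\Pi_j .
\]
\end{proposition}

\noindent{\bf Proof.} If $a,b$ have the same type, then $\pi_{ab}(x)=(t_ax;q_a)_\infty/(x;q_a)_\infty$. Otherwise $\pi_{ab}(x)=1-t_bx$ and $q_at_b=q_bt_a=1$. In both cases
\[
\frac{\pi_{ab}(q_ax)}{\pi_{ab}(x)}=\frac{1-x}{1-t_bx},\qquad
\frac{\pi_{ab}(q_bx)}{\pi_{ab}(x)}=\frac{1-t_bx/t_a}{1-t_bx}.
\]
By (\ref{rho}) we also have $\rho_\xi(w/q_a)=\xi^{-1}\frac{w-1}{w-t_a}\,\rho_\xi(w)$.

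Under $T_{y_b}^{-1}$ the part of $\Delta_j^0$ belonging to the pair $b,c$ is multiplied by
\begin{align*}
&\frac{(1-t_bx)(1-q_bx)}{(1-t_bx/t_c)(1-q_bx/t_c)},&&x=y_c/y_b,\quad\text{if }c<b,\\
&\frac{(1-x/t_b)(1-x/q_b)}{(1-t_cx/t_b)(1-t_cx/q_b)},&&x=y_b/y_c,\quad\text{if }c>b.
\end{align*}
Multiplying by the shifted $c$-th factor of $A_b$ gives the $c$-th factor of $A_b^*$, with an extra $t_c^2$ if $c<b$. The function $d_j$ contributes $1/(t_b\theta_{j,b}^2)$. This proves the first formula.

The shift $T_{z_a}$ multiplies $\chi_{j-1}$ by $\gamma_a/\theta_{j-1,a}$, and $\Pi_j^0$ by $\theta_{j,a}\prod_{b\ne a}(z_a-y_b)/(t_bz_a-y_b)$. If $a\in S_j$, then $\rho$ supplies the missing factor $b=a$, times $u_j^{(a)}/\gamma_a$. If $a\notin S_j$, then $a\in S$, $i_a=j$ and $u_j^{(a)}/\gamma_a=1$. Now (\ref{ua}) gives the second formula.

The shift $T_{y_b}^{-1}$ multiplies $(\chi_jd_j)^{-1}$ by $t_b\gamma_b\theta_{j,b}$. It multiplies $\Pi_j^0$ by $\theta_{j-1,b}^{-1}$ times the factors $a\ne b$ of $Y_z(y_b/t_b)$. If $b\in S_{j-1}$, then $\rho$ supplies the missing factor, times $u_j^{(b)}/(t_b\gamma_b)$. Otherwise $b\in S^*$, $i_b=j$, and this number is $1$. Again (\ref{ua}) finishes the proof. $\Box$

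\subsection{Moving $L$ through one level.}
Let $\mathcal O_j$ be the space of products of $\chi_j$ with single-valued holomorphic functions of the variables of level $j$, defined in some zone for these variables. Put $\Omega=\Pi_j\Delta_j$.

Let $\TT$ be the following torus. For $b\in S_{j-1}\cap S_j$ take $|y_b|=|t_b|^{1/2}|z_b|$. Choose the remaining radii so that the variables with index $a$ are much smaller than those with index $b$ whenever $a<b$. This is possible for $z$ in a small enough zone. Let $\TT_a$ be the same torus with the radius of $y_a$ divided by $|q_a|$; if $a\notin S_j$, let $\TT_a=\TT$. The function $\Omega$ is holomorphic as long as $1<|y_b/z_b|<|t_b/q_b|$ and variables with different indices stay far apart. In particular it is holomorphic on and between all these tori.

Integrals are taken with respect to $\prod dy_b/2\pi iy_b$. For $g\in\mathcal O_j$ and a column $G=(G_b)_{b\in S_j}$ with entries in $\mathcal O_j$, set
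\[
I_jg=\oint_\TT\Omega\,g,\qquad
(J_jG)_a=\sum_{b\in S_j}\oint_\TT\Psi_b\,\mu_a(y_b/t_b)\,G_b\quad(a\in S_{j-1}),
\]
where
\[
\Psi_b=u_jA_b^*(y)\,Y_z(y_b/t_b)\,\Omega,\qquad\mu_a(w)=\frac{z_a}{t_aw-z_a}.
\]
The integrands are single-valued in $y$, and the integrals belong to $\mathcal O_{j-1}$. On each level let $Z$ be the diagonal matrix whose $b$-th entry is the $b$-th variable divided by $t_b$.

\begin{proposition}\label{p2}
The operators $I=I_j$ and $J=J_j$ satisfy
\begin{align}
(L-u_j)\one I&=J\one,&LJ&=JL,\label{r1}\\
\ell\one I&=I(\ell\one+u_j'-u_j),&\ell J&=I\ell(L-u_j'),\label{r2}\\
Z^{-1}JZ&=J+\one I\ell.\label{r3}
\end{align}
Operators to the left of $I$ or $J$ act on level $j-1$, and those to the right act on level $j$.
\end{proposition}

\noindent{\bf Proof.} By Proposition \ref{p1}, $\Psi_b=T_{y_b}^{-1}(A_b\Omega)$. A change of variable therefore gives
\begin{equation}\label{parts}
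\oint_\TT\Psi_b\,f=\oint_{\TT_b}\Omega\,A_bT_{y_b}f .
\end{equation}
Consider the rational function of $w$
\[
\widehat G(w)=\sum_b\frac w{y_b-w}\,A_bT_{y_b}G_b .
\]
It satisfies $\widehat G(0)=0$, $\widehat G(\infty)=-\ell G$ and $\widehat G(y_b/t_b)=(LG)_b$. Apply (\ref{parts}) to each term of $(JG)_a$. The factor $\mu_a(y_b/t_b)$ becomes $z_a/(q_ay_b-z_a)$. For $b\ne a$ its pole is far from the tori, so $\TT_b$ can be deformed to $\TT_a$. Thus
\begin{equation}\label{Jhat}
(JG)_a=\oint_{\TT_a}\Omega\,\widehat G(z_a/q_a).
\end{equation}
Since $\widehat{ZG}(w)=pw\,(\widehat G(w)+\ell G)$ and $pz_a/q_a=z_a/t_a$, this proves (\ref{r3}).

Now put $h(w)=g+\widehat G(w)$ and $F=\one Ig+JG$. By (\ref{Jhat}), $F_a=\oint_{\TT_a}\Omega\,h(z_a/q_a)$. The shift $T_{z_a}$ turns $\TT_a$ into $\TT$. So Proposition \ref{p1} and (\ref{res}) give
\[
A_aT_{z_a}F_a=u_j\oint_\TT\Omega\ \operatorname*{Res}_{w=z_a}\frac{Y_z(w)}{Y_y(w)}\,h(w)\,\frac{dw}w .
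\]
Let $\mu$ be $1$ or one of the $\mu_c$, and consider the form $\mu\,h\,Y_zY_y^{-1}\,dw/w$. The poles of $h$ are cancelled by zeros of $Y_y^{-1}$. The pole of $\mu_c$ is cancelled by a zero of $Y_z$. The remaining poles are the $z_a$, the $y_b/t_b$, $0$ and $\infty$. The residue theorem and (\ref{res}) give
\[
\sum_a\mu(z_a)A_aT_{z_a}F_a=\sum_b\oint_\TT\Psi_b\,\mu(y_b/t_b)\big(g+(LG)_b\big)
+u_j'\,\mu(\infty)\,I(g-\ell G)-u_j\,\mu(0)\,Ig .
\]
For $\mu=\mu_c$ we have $\mu(0)=-1$ and $\mu(\infty)=0$, and the left side is $(LF)_c$. Hence
\[
LF=J(\one g+LG)+u_j\one Ig,
\]
which is (\ref{r1}). For $\mu=1$, formula (\ref{parts}) gives
\[
\ell F=I\ell(\one g+LG)+u_j'I(g-\ell G)-u_jIg,
\]
which is (\ref{r2}). $\Box$

\subsection{Composition of the levels.}\label{s43}
On each level put $L'=L+\one\ell$, and put $J_j'=Z^{-1}J_jZ$. From (\ref{Lax}) we get $L'=p^{-1}Z^{-1}LZ$. Therefore (\ref{r1})--(\ref{r3}) imply
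\begin{equation}\label{r4}
L'J'_j=J'_jL',\qquad\ell J_j'=I_j\,\ell(L'-u_j).
\end{equation}
Let $\mathbf I=I_1\cdots I_n$, $\mathbf J=J_1\cdots J_n$ and $\mathbf J'=J_1'\cdots J_n'=Z^{-1}\mathbf JZ$. Induction with (\ref{r1}) and (\ref{r4}) gives
\begin{equation}\label{r5}
J_1\cdots J_j\one=\prod_{l\le j}(L-u_l)\one\,I_1\cdots I_j,\qquad
\ell J'_{j+1}\cdots J'_n=I_{j+1}\cdots I_n\,\ell\prod_{l>j}(L'-u_l).
\end{equation}
By (\ref{r3}) and (\ref{r5}),
\begin{equation}\label{tel}
\mathbf J'-\mathbf J=\sum_jJ_1\cdots J_{j-1}(J_j'-J_j)J'_{j+1}\cdots J'_n
=\sum_j\prod_{l<j}(L-u_l)\,\one\,\mathbf I\,\ell\prod_{l>j}(L'-u_l).
\end{equation}

We now pass to kernels. The variables of levels $0$ and $n$ are the original $z_a$, $a\in S$, and $z_b$, $b\in S^*$. Write $\Delta=\Delta_n$ and $\varphi=\varphi_\ii$, and note that $\chi_0/(\chi_nd_n)=z^{\eta(\ii)}$. Integrate first over all the ratios $w_{j,a}$. By (\ref{wick}),
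\[
\mathbf Ig=\oint\Delta\,\varphi\,g,\qquad(\mathbf JG)_a=\sum_{b\in S^*}\oint\Delta\,A_b^*\,\psi_{ab}\,G_b
\]
for some functions $\psi_{ab}$ holomorphic in a zone. These integrals are over the variables indexed by $S^*$. Such kernels are determined by their operators, as one sees by applying the operators to $\chi_n$ times Laurent monomials.

By the first formula of Proposition \ref{p1}, $\oint\Delta\,f\,A_bT_bg=\oint\Delta\,A_b^*\,(T_b^{-1}f)\,g$. Also $L'_{cb}=\frac{z_b}{z_b-v_c}A_bT_b$. Induction on $r$ gives
\begin{equation}\label{adj}
\mathbf I\,\ell\,(L')^rG=\sum_{b\in S^*}\oint\Delta\,A_b^*\,\big[T_b^{-1}\big((L^*)^r\one\big)_b\,\varphi\big]\,G_b .
\end{equation}
The kernel of $\mathbf J'$ is that of $\mathbf J$ with $\psi_{ab}$ replaced by $\psi_{ab}v_b/v_a$. So (\ref{tel}) says
\[
\psi_{ab}=\frac{v_a}{v_b-v_a}\,T_b^{-1}B_{ab}\,\varphi .
\]
The extreme cases of (\ref{r5}) are $P(L)\one\mathbf I=\mathbf J\one$ and $\mathbf I\ell P(L')=\ell\mathbf J'$. In terms of kernels they read
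\[
(P(L)\one)_a\varphi=\sum_bA_b^*\psi_{ab},\qquad
T_b^{-1}(P(L^*)\one)_b\varphi=\sum_aA_aT_a\Big(\frac{v_b}{v_a}\psi_{ab}\Big).
\]
Substitute the value of $\psi_{ab}$, and apply $T_b$ to the second equation. Since $T_c$ sends $v_c$ to $pz_c$, the result is exactly (\ref{W}).

To prove (\ref{H}), let $R=(X-L)^{-1}$. By (\ref{r1}), $(X-u_j)R\one I_j=\one I_j+J_jR\one$. Applying $\ell$ and using (\ref{r2}), we get
\[
(X-u_j)\,\ell R\one\,I_j=I_j\big(u_j'-u_j+(X-u_j')\,\ell R\one\big).
\]
Equivalently, $(X-u_j)H(X)I_j=(X-u_j')I_jH(X)$, with $H$ formed on each level. The resolvent identity gives $H(X)^{-1}=1+\ell(X-L')^{-1}\one$. Hence
\[
H(X)\,\mathbf I\,\big(1+\ell(X-L')^{-1}\one\big)=\prod_j\frac{X-u_j'}{X-u_j}\ \mathbf I .
\]
By (\ref{adj}), the corresponding identity of kernels is (\ref{H}). Part 2 is proved.

\subsection{Macdonald's equations.}
In the basic case work over $\mathbb Q(q,t,u)$. The coefficient of $X^{-1}$ in (\ref{H}) gives $D_1\varphi_\ii=e_1(s)\varphi_\ii$. On series $z^{\eta(\ii)}\sum c_\beta z^\beta$, where $z^\beta$ runs over the monomials in $\zeta$, the operator $D_1$ is triangular with diagonal entries $\sum_as_aq^{\beta_a}$. The $s_a$ are distinct monomials in $t,u$, so this entry equals $e_1(s)$ only for $\beta=0$. As $D_r$ commutes with $D_1$, the series $D_r\varphi_\ii$ is a multiple of $\varphi_\ii$. The leading term shows that the multiple is $e_r(s)$. Specializing $q,t,u$ gives part 3. $\Box$

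\section{Matrix elements give all solutions}

We treat two systems together. The first is (\ref{W}); for it, $\mathcal W$ is the set of all words and $n_a=n$. The second is (\ref{Mac}) with $N=n$ and $s=u$, in the basic case; for it, $\mathcal W$ is the set of permutations and $n_a=n-a+1$. In both cases $|\mathcal W|=n_1\cdots n_N$. By Theorem \ref{th1}, the $\varphi_\ii$ with $\ii\in\mathcal W$ are solutions for generic $u$.

\begin{theorem}[Completeness]\label{th2}
Let $u\in(\mathbb C^*)^n$ be arbitrary, and put $u(\eps)=(u_1e^{\eps},u_2e^{2\eps},\dots,u_ne^{n\eps})$. For each of the two systems the following holds.

1. The solution space has dimension $|\mathcal W|$. For generic $u$ the $\varphi_\ii$, $\ii\in\mathcal W$, form a basis.

2. Every solution has the form
\[
\lim_{\eps\to0}\ \sum_{\ii\in\mathcal W}c_\ii(\eps)\,\varphi_\ii(z;u(\eps)),\qquad c_\ii\in\cC[\eps,\eps^{-1}],
\]
and extends meromorphically to all values of $\log z_1,\dots,\log z_N$.

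3. The operators in $\mathbb C(z)[T_1^{\pm1},\dots,T_N^{\pm1}]$ that annihilate all solutions form the left ideal generated by the equations.
\end{theorem}

\begin{corollary}\label{cor}
For generic $u$, the matrix elements from $\mathcal F_u$ to a given $\mathcal F_{u'}$ form a basis of the common solutions of (\ref{W}) and (\ref{H}).
\end{corollary}

\noindent{\bf Proof.} The $\varphi_\ii$ form an eigenbasis of the solution space of (\ref{W}) for the $\cC$-linear operators in (\ref{H}). The eigenvalue determines $u'$, because the $u_j'$ lie in the distinct cosets $u_jq^{\ZZ}t^{\ZZ}$. $\Box$

\medskip
In the basic case with $0<q<t<1$, put
\[
E_\ii=\nu_\ii\,\varphi_\ii,\qquad\nu_\ii=\prod_a\prod_{j<i_a}\nu\big(u^{(a)}_{i_a}/u^{(a)}_j\big).
\]
By (\ref{comp}) these are the matrix elements of the operators of \cite{K}, up to nonzero constants and a common factor. By (\ref{rho}) they are entire functions of the $\log u_j$. Hence they are solutions for every $u$.

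\begin{theorem}[When no limit is needed]\label{th3}
Consider the basic case with $0<q<t<1$.

1. The $n!$ functions $E_\ii$, with $\ii$ a permutation, form a basis of solutions of Macdonald's system if and only if $u_i/u_j\notin q^{\ZZ}$ and $tu_i/u_j\notin q^{\ZZ_{>0}}$ for all $i\ne j$.

2. The $n^N$ functions $E_\ii$ form a basis of solutions of (\ref{W}) if and only if $t^du_i/u_j\notin q^{\ZZ_{\le0}}$ and $t^{d+1}u_i/u_j\notin q^{\ZZ_{>0}}$ for all $j<i$ and all integers $|d|<N$.
\end{theorem}

For the proofs we reduce each system to first order and compute a Casorati determinant. Put $\cT_a=T_a$ for $a\in S$ and $\cT_a=T_a^{-1}$ for $a\in S^*$. Let $\Lambda=\{\alpha\in\ZZ^N:0\le\alpha_a<n_a\}$, so that $|\Lambda|=|\mathcal W|$. For $f\in\cM$ let $\vec f=(\cT^\alpha f)_{\alpha\in\Lambda}$. Let $\cR$ be the local ring of rational functions of $\zeta$ that are regular at $\zeta=0$.

\begin{proposition}\label{p3}
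There are matrices $M_a$ with entries in $\cR[u]$ such that, for every $u$, each solution satisfies $\cT_a\vec f=M_a\vec f$.
\end{proposition}

\noindent{\bf Proof.} The equations are polynomials in $\cT$ with coefficients in $\cR[u]$. Their parts of top degree do not depend on $u$. Evaluate the coefficients of these parts at $\zeta=0$. We claim that the resulting homogeneous ideal of $\mathbb C[\cT]$ contains, for each $a$, a polynomial in $\cT_1,\dots,\cT_a$ that is monic of degree $n_a$ in $\cT_a$.

For (\ref{Mac}) the ideal is generated by the $e_r(\cT_1,t\cT_2,\dots,t^{n-1}\cT_n)$. It contains the complete symmetric polynomial of degree $n-a+1$ in $\cT_1,\dots,t^{a-1}\cT_a$.

For (\ref{W}), the entries $L_{ac}$ and $L^*_{ac}$ vanish at $\zeta=0$ when $c>a$, and the diagonal entries become $\theta_a^{\pm1}\cT_a$. So the left side of the equation with index $a$ involves only $\cT_1,\dots,\cT_a$, and it contains $\theta_a^{\pm n}\cT_a^n$. On the right side the terms with summation index greater than $a$ vanish. The remaining terms involve only $\cT_1,\dots,\cT_a$ and have degree less than $n$ in $\cT_a$. This proves the claim.

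Thus the $\cT^\alpha$, $\alpha\in\Lambda$, span $\mathbb C[\cT]$ modulo this ideal. Shifts preserve $\cR$ and do not change values at $\zeta=0$. By Nakayama's lemma, each homogeneous component of $\cR[\cT]$ is spanned over $\cR$ by monomials $\cT^\alpha$, $\alpha\in\Lambda$, and left multiples of the top parts of the equations. Induction on the degree now gives, for every $\beta\in\ZZ_{\ge0}^N$,
\begin{equation}\label{red}
\cT^\beta\equiv\sum_{\alpha\in\Lambda}c_{\beta\alpha}\cT^\alpha,\qquad c_{\beta\alpha}\in\cR[u],
\end{equation}
modulo the left ideal generated by the equations. Apply this to the monomials $\cT_a\cT^\alpha$. $\Box$

\begin{proposition}\label{p4}
For generic $u$,
\begin{equation}\label{cas}
\det(\vec\varphi_\ii)_{\ii\in\mathcal W}=C\,\mathcal V(u)\,z^{\sum\eta(\ii)}\,Q,\qquad
\mathcal V(u)=\prod_{a=1}^N\ \prod_{(i_1,\dots,i_{a-1})}\ \prod_{j<i}\big(u_i^{(a)}-u_j^{(a)}\big)^{n_{a+1}\cdots n_N}.
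\end{equation}
Here $(i_1,\dots,i_{a-1})$ runs over the beginnings of words in $\mathcal W$, and $i,j$ run over the letters that can follow. The constant $C\ne0$ is independent of $u$. The factor $Q=1+\cdots$ is a power series in $\zeta$ whose coefficients are Laurent polynomials in $u$. Moreover, $\det M_a\ne0$ for every $u\in(\mathbb C^*)^n$.
\end{proposition}

\noindent{\bf Proof.} We have $\cT_az^{\eta(\ii)}=\theta_a^{\mp1}s_a\,z^{\eta(\ii)}$, and $\theta_a$ does not depend on $\ii$. So, up to a constant, the leading coefficient of the determinant is $\det\big(\prod_as_a(\ii)^{\alpha_a}\big)$. Group the words by their first letter. The matrix becomes the product of two matrices. One is the Vandermonde matrix of $u_1,\dots,u_n$, tensored with the identity of size $n_2\cdots n_N$. The other is block diagonal, with blocks of the same kind for shorter words. Induction gives $\pm\mathcal V(u)$, which is nonzero for generic $u$.

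The shift $\cT_a$ multiplies the determinant (\ref{cas}) by $\det M_a$. Comparing leading terms gives
\[
\det M_a\big|_{\zeta=0}=\prod_\ii\theta_a^{\mp1}s_a(\ii).
\]
Both sides are polynomials in $u$, so this holds for all $u$. The right side is a nonzero monomial, so $\det M_a\ne0$.

It follows that $\cT_aQ/Q$ is a series with constant term $1$ and with coefficients in $\mathbb C[u^{\pm1}]$. Each monomial in $\zeta$ other than $1$ is multiplied by $q_a^m\ne1$ under some $\cT_a$. So the coefficients of $Q$ are found recursively, and the only divisions are by the numbers $q_a^m-1$. $\Box$

\medskip\noindent{\bf Proof of Theorem \ref{th2}.} For any $u$, solutions $f_1,\dots,f_m$ are dependent over $\cC$ if and only if $\vec f_1,\dots,\vec f_m$ are dependent over $\cM$. One direction is clear. For the other, take a shortest relation $\sum c_i\vec f_i=0$ with one coefficient equal to $1$. Apply $\cT_a$ and then $M_a^{-1}$, and subtract the original relation. Minimality gives $\cT_ac_i=c_i$.

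Hence the dimension is at most $|\mathcal W|$, and $|\mathcal W|$ solutions form a basis exactly when $\det(\vec f_i)\ne0$. For generic $u$, Proposition \ref{p4} now gives part 1.

For arbitrary $u$ we use the method of Frobenius; compare \cite[\S5]{B}. The point $u(\eps)$ is generic for all but countably many $\eps$. Each parameter $\xi$ in (\ref{wick}) is a constant times $e^{(i-j)\eps}$ with $i\ne j$. So in each moment (\ref{mom}) at most one factor of the denominator vanishes at $\eps=0$, and its zero is simple. The other factors of the denominator are uniformly bounded away from zero for small $\eps$. Thus $|\eps\langle w^r\rangle|\le C^{1+|r|}$ uniformly. As in Theorem \ref{th1}, the functions $\eps^{Nn}\varphi_\ii(z;u(\eps))$ are holomorphic for $z$ in a zone and $\eps$ near $0$. Their expansions lie in $\cM[[\eps]]$, solve the system with parameter $u(\eps)$, and have a nonzero determinant.

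Consider all families of $|\mathcal W|$ elements of $\cM[[\eps]]$ that are $\cC[\eps,\eps^{-1}]$-linear combinations of these expansions. Choose a family $(f_i)$ for which $\det(\vec f_i)$ has the least order in $\eps$. The constant terms $f_i|_{\eps=0}$ solve the system with parameter $u$. If the order were positive, they would satisfy a nontrivial relation $\sum c_if_i|_{\eps=0}=0$ with $c_i\in\cC$. Replacing one $f_i$ with $c_i\ne0$ by $\eps^{-1}\sum c_if_i$ would then lower the order. So the order is zero, and the constant terms form a basis. This proves part 1 and the limit formula.

Some product of shifts multiplies every $\zeta_a$ by a number of modulus less than $1$. It acts on $\vec f$ by an invertible rational matrix. Iterating this relation gives the meromorphic continuation.

For part 3, multiply an annihilating operator on the left by a monomial in $\cT$, so that no negative powers remain. By (\ref{red}) it is then congruent to $\sum_{\alpha\in\Lambda}c_\alpha\cT^\alpha$ with rational $c_\alpha$. This operator annihilates a basis, for which $\det(\vec f_i)\ne0$. So all $c_\alpha$ vanish. $\Box$

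\medskip\noindent{\bf Proof of Theorem \ref{th3}.} By Proposition \ref{p4},
\[
\det(\vec E_\ii)=C\,\mathcal V(u)\prod_{\ii\in\mathcal W}\nu_\ii\cdot z^{\sum\eta(\ii)}\,Q
\]
for generic $u$. The coefficients of both series are continuous in $\log u$, so the identity holds for all $u$. Since $Q$ has constant term $1$, the $E_\ii$ form a basis exactly when $\mathcal V(u)\prod\nu_\ii\ne0$. Note that $\nu(\xi)=0$ if and only if $\xi\in q^{\ZZ_{<0}}$ or $t\xi\in q^{\ZZ_{>0}}$.

For a permutation, the identity $\nu(\xi)=\nu(1/(t\xi))$ gives $\nu_\ii=\prod_{a<b}\nu(u_{i_a}/u_{i_b})$. In this case $\mathcal V(u)$ is a product of positive powers of all the differences $u_i-u_j$. This proves part 1.

For arbitrary words, the ratios $u_i^{(a)}/u_j^{(a)}$ with $j<i$ are exactly the numbers $\xi=t^du_i/u_j$ with $|d|<N$. Up to nonzero factors, each of them contributes positive powers of $1-\xi$ and of $\nu(\xi)$. This proves part 2. $\Box$

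\end{document}
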